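\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PPic}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\divi}{div}

\title{Images of Mori Dream Spaces via Minimal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

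\begin{document}

\begin{abstract}
We give a short proof of Okawa's theorem that a normal $\bQ$-factorial projective image of a Mori dream space is a Mori dream space, over an arbitrary field. It rests on one observation: the minimal polynomial of a section of a pulled-back line bundle has sections on the target as its coefficients. The morphism is never factorized, and the characteristic plays no role. The same observation gives Okawa's comparison of the fans of the source and the target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hu and Keel \cite{HK} introduced Mori dream spaces as a class of varieties on which the minimal model program works for every divisor, and characterized them by the finite generation of Cox rings. Projective $\bQ$-factorial toric varieties are the first examples. The class is not closed under blow-ups or projective bundles (see \cite{Cas}), but Okawa showed that it is closed under taking images. Our aim is a simple proof of this fact.

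\begin{theorem}[{\cite[Theorem 1.1]{Oka}}]\label{th:main}
Let $f\colon X\to Y$ be a surjective morphism of normal $\bQ$-factorial projective varieties over a field $k$. Then $Y$ is a Mori dream space whenever $X$ is one.
\end{theorem}

The definitions of a Mori dream space in \cite{HK} and \cite{Oka} differ over some fields. We prove the theorem for both.

The proof in \cite{Oka} first uses Zariski decompositions to show that multi-section rings on $X$ are finitely generated. It then splits $f$ into an algebraic fiber space, a chain of purely inseparable morphisms of degree $p$, and a finite separable morphism. The inseparable steps use the Jacobson correspondence for foliations on universal torsors. The separable step uses a Galois closure, the finiteness of integral closures, and the finite generation of invariants.

We replace the factorization and all of its cases with one statement, Lemma \ref{lm:key}:
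\begin{quote}
\emph{A section $s\in H^0(X,f^*D)$ is algebraic over $k(Y)$, and the $i$-th coefficient of its minimal polynomial lies in $H^0(Y,iD)$.}
\end{quote}
Here is how the theorem follows. The sections of divisors pulled back from $Y$ span a subring $B$ of a Cox ring of $X$, and $B$ is finitely generated by Gordan's lemma. The coefficients of the minimal polynomials of its generators generate a ring $A_0$ over which $B$ is finite. A Cox ring of $Y$ lies between $A_0$ and $B$, so it is finitely generated. The condition on the Picard group of $Y$ comes from the constant term of the same polynomial. As in \cite{Oka}, we pass between Mori dream spaces and Cox rings by the criterion of Hu and Keel. No result of \cite{Oka} is used. The details are in Sections \ref{sc:fg} and \ref{sc:proof}.

The later sections are not needed for Theorem \ref{th:main}. In Section \ref{sc:fans} we apply the same lemma to the second theorem of \cite{Oka}. Write $\Fan(X)$ for the set of faces of the Mori chambers of $X$, and view $\Pic(Y)_\bR$ inside $\Pic(X)_\bR$ by pull-back.

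\begin{theorem}[{\cite[Theorem 1.2]{Oka}}]\label{th:fans}
For a surjective morphism $f\colon X\to Y$ of Mori dream spaces,
\[
\Fan(Y)=\{\Sigma\cap\Eff(Y)\mid \Sigma\in\Fan(X)\}.
\]
\end{theorem}

Section \ref{sc:example} compares the two definitions in an example, and Section \ref{sc:amp} removes the $\bQ$-factoriality assumption.

Let us indicate what is owed to earlier work. The closest work is \cite{Oka}, which contains the only earlier proof of Theorem \ref{th:main} that we know. The plan of comparing $B$ with a Cox ring of $Y$ is taken from there. Integral extensions also occur there, case by case, and symmetric functions of Galois conjugates are used there to compare stable base loci. The finite generation of $B$ is a standard fact on Veronese subalgebras; see B\"aker \cite{Bak} and \cite[Chapter 1]{ADHL}. The argument with $A_0$ is that of Noether \cite{Noe} and Artin--Tate \cite{AT}. The constant term of a minimal polynomial is a norm up to sign, and the use of norms for line bundles is classical \cite[\S 6.5]{EGA}. The description of chambers by asymptotic orders of vanishing in Section \ref{sc:fans} follows \cite{ELMNP,CL,KKL}. Our contribution is to apply the minimal polynomial directly to an arbitrary proper surjection, and to derive both theorems from it.

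\subsection*{Conventions and Notations}
The base field $k$ is arbitrary. As in \cite{Oka}, varieties are geometrically integral and geometrically normal, and they are projective unless we say otherwise. For a Weil divisor $D$ on $X$ we put
\[
H^0(X,D)=\{s\in k(X)^\times\mid \divi(s)+D\ge0\}\cup\{0\}.
\]
Given a surjective morphism $X\to Y$, we regard $k(Y)$ as a subfield of $k(X)$.

\section{Preliminaries on Mori dream spaces and Cox rings}

\subsection{Mori dream spaces}

\begin{definition}[{\cite[Definition 1.10]{HK}, \cite[Definition 2.1]{GOST}}]\label{df:mds}
A variety $X$ is a \emph{Mori dream space} if
\begin{enumerate}
\item $X$ is $\bQ$-factorial and $\Pic(X)_\bQ\to N^1(X)_\bQ$ is an isomorphism;
\item $\Nef(X)$ is spanned by finitely many semi-ample classes;
\item $\Mov(X)$ is the union of the nef cones of finitely many small $\bQ$-factorial modifications $X_i$ of $X$, each satisfying (1) and (2).
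\end{enumerate}
It is a Mori dream space \emph{in Okawa's sense} \cite[Definition 2.3]{Oka} if this holds with (1) replaced, for $X$ and for the $X_i$, by
\begin{enumerate}
\item[($1'$)] $X$ is $\bQ$-factorial and $\dim\PPic^0_X=0$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition ($1'$) implies (1), because a numerically trivial line bundle has a power in $\PPic^0$ \cite[Theorem 9.6.3]{Kle}. Under (1) and (2), nef $\bQ$-divisors are semi-ample. A small $\bQ$-factorial modification of $X$ is the $\Proj$ of the section ring of a Cartier divisor on $X$. This ring remains a normal domain over $\bar k$, so the modification is a variety in our sense.
\end{remark}

\subsection{Multi-section rings and Cox rings}

For a monoid $\Gamma$ of Weil divisors on $X$, and for a single divisor $D$, set
\[
R(X,\Gamma)=\bigoplus_{E\in\Gamma}H^0(X,E),\qquad R(X,D)=\bigoplus_{m\ge0}H^0(X,mD).
\]
We call $R(X,\Gamma)$ a \emph{Cox ring} if $\Gamma$ is the group generated by finitely many divisors whose classes form a basis of $\Cl(X)_\bQ$. Whether it is of finite type over $k$ does not depend on the choice of $\Gamma$ \cite[\S2.4]{GOST}.

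\begin{theorem}[{\cite[Propositions 2.9 and 1.11(4)]{HK}; see also \cite[\S2.4]{GOST}}]\label{th:HK}
A variety $X$ satisfying condition {\rm(1)} is a Mori dream space exactly when its Cox rings are of finite type over $k$. In that case $R(X,D)$ is of finite type for every effective divisor $D$.
\end{theorem}

The next lemma is well known.

\begin{lemma}\label{lm:gordan}
Let $R$ be a $\bZ^\rho$-graded $k$-algebra of finite type, and let $r\le\rho$. The subalgebra spanned by the homogeneous elements with degree in $\bZ^r\times\{0\}$ is of finite type.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be homogeneous generators of $R$. The subalgebra is spanned by the monomials $x^a$ whose exponents $a\in\bZ_{\ge0}^N$ satisfy $\rho-r$ homogeneous linear equations with integer coefficients. These exponents form a finitely generated monoid by Gordan's lemma.
\end{proof}

\section{Finite generation of multi-section rings under proper morphisms}\label{sc:fg}

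In this section $f\colon X\to Y$ is a proper surjective morphism of varieties that need not be projective, and $n$ is the rank of the coherent sheaf $f_*\cO_X$.

\begin{theorem}\label{th:descent}
Let $\Gamma$ be a monoid of Cartier divisors on $Y$. If $B=\bigoplus_{D\in\Gamma}H^0(X,f^*D)$ is of finite type over $k$, then so is its subring $A=R(Y,\Gamma)$.
\end{theorem}

\begin{lemma}\label{lm:key}
Let $D$ be a Cartier divisor on $Y$ and $s\in H^0(X,f^*D)$. Then $s$ is algebraic over $k(Y)$, of degree $d\le n$, and its minimal polynomial
\[
T^d+a_1T^{d-1}+\dots+a_d
\]
satisfies $a_i\in H^0(Y,iD)$ for all $i$.
\end{lemma}

\begin{proof}
Let $U\subset Y$ be a nonempty affine open set on which $D=\divi(t)$. Then $ts$ lies in the ring $\cO_X(f^{-1}U)$, which is a finite $\cO_Y(U)$-module of rank $n$ because $f$ is proper. So $ts$ is integral over $\cO_Y(U)$ and has degree at most $n$ over $k(Y)$. Since $\cO_Y(U)$ is integrally closed, it contains the coefficients of the minimal polynomial of $ts$ \cite[Proposition 5.15]{AM}. These coefficients are the $t^ia_i$. The sets $U$ cover $Y$, so $a_i\in H^0(Y,iD)$.
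\end{proof}

\begin{proof}[Proof of Theorem \ref{th:descent}]
Choose finitely many homogeneous generators of $B$. By Lemma \ref{lm:key}, a generator $s$ of degree $D$ satisfies an equation $s^d+a_1s^{d-1}+\dots+a_d=0$ in $B$, with $a_i\in A$ of degree $iD$. Let $A_0\subset A$ be the $k$-algebra generated by the finitely many coefficients so obtained. Then $A_0$ is Noetherian and $B$ is a finite $A_0$-module. Hence the submodule $A$ is finite over $A_0$, and so it is of finite type over $k$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

We begin with the Picard group.

\begin{lemma}\label{lm:pic}
Let $f$ and $n$ be as in Section \ref{sc:fg}.
\begin{enumerate}
\item[(a)] The kernel of $f^*\colon\Pic(Y)\to\Pic(X)$ is killed by $n!$.
\item[(b)] If $X$ and $Y$ are projective and $\dim\PPic^0_X=0$, then $\dim\PPic^0_Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\divi(s)+f^*D=0$. The minimal polynomials of $s\in H^0(X,f^*D)$ and $s^{-1}\in H^0(X,-f^*D)$ have the same degree $d\le n$, and their constant terms are $a_d$ and $a_d^{-1}$. By Lemma \ref{lm:key}, both $\divi(a_d)+dD$ and its negative are effective. So $dD$ is principal.

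(b) We may assume $k=\bar k$. Then $(\PPic^0_Y)_{\rm red}$ is an abelian variety \cite[Theorem 9.5.4]{Kle}, and $f^*$ maps it to the single point of $\PPic^0_X$. By (a) it is killed by $n!$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:pic}(a), the map $f^*\colon\Pic(Y)_\bQ\to\Pic(X)_\bQ$ is injective. It preserves numerical triviality, so $Y$ inherits condition (1) from $X$.

Choose Cartier divisors $D_1,\dots,D_r$ forming a basis of $\Pic(Y)_\bQ$, and let $\Gamma$ be the group they generate. Extend $f^*D_1,\dots,f^*D_r$ to a basis of $\Pic(X)_\bQ$. The resulting Cox ring of $X$ is of finite type by Theorem \ref{th:HK}. So is its subring $\bigoplus_{D\in\Gamma}H^0(X,f^*D)$, by Lemma \ref{lm:gordan}, and so is the Cox ring $R(Y,\Gamma)$, by Theorem \ref{th:descent}. Thus $Y$ is a Mori dream space by Theorem \ref{th:HK}. This proves the theorem for the definition of Hu and Keel.

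Now let $X$ be a Mori dream space in Okawa's sense. It remains to check ($1'$) for $Y$ and for each small $\bQ$-factorial modification $Y'$ of $Y$. For $Y$ this is Lemma \ref{lm:pic}(b). By the same lemma, it suffices to show that $Y'$ is the image of some $X_i$.

Write $Y'=\Proj R(Y,D)$ with $D$ effective and Cartier. After replacing $D$ with a multiple, the finitely generated ring $R(X,f^*D)$ is generated in degree one. It then equals $R(X,M)$, where $M$ is $f^*D$ minus the fixed part of $|f^*D|$. The movable divisor $M$ has a semi-ample strict transform $M_i$ on some $X_i$. We obtain dominant, hence surjective, morphisms
\[
X_i\longrightarrow\Proj R(X_i,M_i)=\Proj R(X,f^*D)\longrightarrow\Proj R(Y,D)=Y'.
\]
The last arrow is defined everywhere because, by Lemma \ref{lm:key}, each homogeneous element of positive degree of $R(X,f^*D)$ has a power in the ideal generated by $R(Y,D)_{>0}$.
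\end{proof}

\section{Comparison of the fans via valuations}\label{sc:fans}

In this section we prove Theorem \ref{th:fans}. We use the following description of the chambers.

\begin{proposition}[{\cite[Proposition 1.11(2)]{HK}}]\label{pr:chambers}
The effective cone of a Mori dream space $X$ is the union of its finitely many Mori chambers, which are rational polyhedral cones of full dimension with disjoint interiors. Each chamber $\cC$ is spanned by $g^*\Nef(Z)$ and the $g$-exceptional prime divisors, for a birational contraction $g\colon X\dashrightarrow Z$ to a Mori dream space. In other words, $D\in\cC$ if and only if $g_*D$ is nef and the divisor $D-g^*g_*D$ is effective.
\end{proposition}

By a valuation we mean a real valuation of the function field that is trivial on $k$; the trivial valuation is allowed. For a $\bQ$-Cartier divisor $E$ on a projective model of the field, $v(E)$ is computed from a local equation at the center of $v$. For $D\in\Pic(X)_\bQ$ put
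\[
o_v(D)=\inf\{v(E)\mid 0\le E\sim_\bQ D\}\in[0,\infty].
\]

\begin{lemma}\label{lm:order}
Let $f\colon X\to Y$ be a surjective morphism, $v$ a valuation of $k(X)$, and $w$ its restriction to $k(Y)$. Then $o_v(f^*D)=o_w(D)$ for all $D\in\Pic(Y)_\bQ$.
\end{lemma}

\begin{proof}
Pulling back effective divisors gives $o_v(f^*D)\le o_w(D)$. Conversely, let $0\le E\sim_\bQ f^*D$. After scaling, $D$ is Cartier and $E=\divi(s)+f^*D$. Take $a_1,\dots,a_d$ as in Lemma \ref{lm:key}, and a local equation $t$ of $D$ at the center of $w$. The relation
\[
(ts)^d=-\sum_{i=1}^d(t^ia_i)(ts)^{d-i}
\]
forces $w(t^ia_i)\le i\,v(ts)$ for some $i$ with $a_i\ne0$. So the effective divisor $E'=\frac1i\divi(a_i)+D$ satisfies $w(E')\le v(E)$.
\end{proof}

\begin{lemma}\label{lm:linear}
Let $\cC$ and $g$ be as in Proposition \ref{pr:chambers}, and define linear forms on $\Pic(X)_\bQ$ by $\ell_v(D)=v(D)-v(g_*D)$. Then $\ell_v\le o_v$, and a rational class $D$ lies in $\cC$ if and only if $\ell_v(D)=o_v(D)$ for all $v$.
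\end{lemma}

\begin{proof}
The form $\ell_v$ is well defined because it vanishes on principal divisors. If $0\le E\sim_\bQ D$, then $v(E)=\ell_v(D)+v(g_*E)$. Hence
\begin{equation}\label{eq:order}
o_v(D)\ge\ell_v(D)+o_v(g_*D)\ge\ell_v(D).
\end{equation}
If $D\in\cC$, then $g_*D$ is semi-ample, so some effective $G\sim_\bQ g_*D$ does not contain the center of $v$. The effective divisor $E=g^*G+(D-g^*g_*D)\sim_\bQ D$ has $v(E)=\ell_v(D)$, and equality holds.

Conversely, suppose that $\ell_v(D)=o_v(D)$ for all $v$. The coefficient of a prime divisor $P$ in $D-g^*g_*D$ is $\ell_{\operatorname{ord}_P}(D)\ge0$. Moreover $o_v(g_*D)=0$ for all $v$ by \eqref{eq:order}. Take a positive Cartier multiple $L$ of $g_*D$ such that $R(Z,L)$ is generated in degree one. Then $\min_{G\in|L|}v(G)=o_v(L)=0$ for all $v$. Every point of $Z$ is the center of a valuation, so $|L|$ has no base points. Thus $g_*D$ is nef and $D\in\cC$.
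\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fans}]
Put $N=\Pic(Y)_\bR$. A rational class is effective exactly when $o_v$ is finite on it, so Lemma \ref{lm:order} gives $\Eff(X)\cap N=\Eff(Y)$.

Let $\cC$ be a Mori chamber of $X$, with forms $\ell_v$, and put $\sigma=\cC\cap N$. Choose a rational point $D_0$ in the relative interior of $\sigma$, and a Mori chamber $\cC'$ of $Y$ containing $D_0$, with forms $\ell'_w$. Consider the linear forms
\[
\delta_v=\ell_v|_N-\ell'_w,\qquad w=v|_{k(Y)}.
\]
Every valuation of $k(Y)$ extends to $k(X)$. By Lemmas \ref{lm:order} and \ref{lm:linear}, we therefore have $\delta_v\ge0$ on $\sigma$ and $\delta_v\le0$ on $\cC'$, and a rational point of either cone lies in the other exactly when all the $\delta_v$ vanish at it. They vanish at $D_0$, hence on all of $\sigma$. So $\sigma$ is the face of $\cC'$ cut out by the $\delta_v$.

The cones $\sigma$ cover $\Eff(Y)$, so every Mori chamber of $Y$ is among them. Thus $\Fan(Y)$ is the set of faces of the cones $\cC\cap N$. These are the intersections with $N$ of the faces of the cones $\cC$.
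\end{proof}

\section{An example}\label{sc:example}

In \cite{Oka}, condition ($1'$) is checked for $Y$ only. We also checked it for the modifications of $Y$, because over some fields it does not pass to them automatically.

\begin{example}
Let $E\subset\bP^2$ be a smooth cubic over a finite field, and let $C\subset\bP^6$ be the projective cone over the Segre embedding of $E\times\bP^1$. Let $W$ and $W'$ be the closures of the graphs of the projections $C\dashrightarrow\bP^1$ and $C\dashrightarrow E$. Each of these threefolds replaces the vertex of $C$ with a curve, so they are isomorphic in codimension one.

The variety $W'$ is a $\bP^2$-bundle over $E$. Hence $\dim\PPic^0_{W'}=1$, while $\Cl(W)=\Pic(W')$ has rank two. The variety $W$ is a locally trivial bundle over $\bP^1$ whose fiber is the cubic cone over $E$. Hence $H^1(W,\cO_W)=0$. The Picard number of $W$ is at least two, so $W$ is $\bQ$-factorial and satisfies ($1'$).

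The cone $\Nef(W)$ is spanned by pull-backs of ample classes on $C$ and $\bP^1$, and $\Nef(W')$ by pull-backs of ample classes on $C$ and $E$. The two outer rays are not big, so these cones cover $\Eff(W)$. Thus $W$ is a Mori dream space satisfying ($1'$), but its modification $W'$ does not satisfy ($1'$).
\end{example}

\section{Amplification}\label{sc:amp}

Since Section \ref{sc:fg} does not assume projectivity, it also covers the extension of Theorem \ref{th:main} given in \cite[\S9.1]{Oka}. The localization step below is borrowed from \cite{Bak} and \cite{Oka}.

\begin{theorem}
Let $f\colon X\to Y$ be a surjective morphism of varieties that need not be $\bQ$-factorial. If $\Cl(X)_\bQ$ has finite dimension and the Cox rings of $X$ are of finite type, then the same holds for $Y$.
\end{theorem}

\begin{proof}
Let $U$ be the regular locus of $Y$, let $V=f^{-1}U$, and let $E_1,\dots,E_m$ be the prime divisors of $X$ disjoint from $V$. By Lemma \ref{lm:pic}(a) for $V\to U$, the space $\Cl(Y)_\bQ=\Pic(U)_\bQ$ embeds in
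\[
\Cl(V)_\bQ=\Cl(X)_\bQ/\langle E_1,\dots,E_m\rangle.
\]
By Lemma \ref{lm:key} with $D=0$, every regular function on $V$ is algebraic over $\cO_Y(U)=k$. Hence the $E_j$ are linearly independent in $\Cl(X)_\bQ$.

Let $\Gamma$ be generated by divisors $D_1,\dots,D_r$ forming a basis of $\Cl(Y)_\bQ$. The closures of the $f^*(D_i|_U)$, together with the $E_j$, extend to a set of divisors forming a basis of $\Cl(X)_\bQ$. Let $\Lambda$ be the group they generate. Inverting the sections $1\in H^0(X,E_j)$ in the Cox ring $R(X,\Lambda)$ gives $\bigoplus_{D\in\Lambda}H^0(V,D|_V)$, which is therefore of finite type. By Lemma \ref{lm:gordan} and Theorem \ref{th:descent}, so is $R(U,\Gamma|_U)=R(Y,\Gamma)$.
\end{proof}

\begin{remark}
In \cite[\S9.1]{Oka} the field is algebraically closed and class groups are required to be finitely generated. This property also passes to $Y$. Indeed, $\Cl(Y)$ is an extension of a finitely generated group by the group of points of an abelian variety \cite[Chapter 6]{Lan}. So the kernel of $\Cl(Y)\to\Cl(V)$, being killed by $n!$, is finite.
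\end{remark}

\end{document}
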